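\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Infinitely many essential hyperbolic Coxeter $4$-polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact hyperbolic Coxeter polyhedron is essential if its reflection group is maximal and if it cannot be cut into two Coxeter polyhedra. Felikson and Tumarkin conjectured that only finitely many such polyhedra exist in dimensions $n\geq 4$. We disprove this conjecture, and show that in dimension $4$ their number grows at least exponentially with the volume. The proof rests on combinatorial and algebraic conditions on the rows of a Gram matrix, and needs no computer.
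\end{abstract}

\section{Introduction}
Let $\HH^n$ denote hyperbolic $n$-space. A convex polyhedron $\cP\subset\HH^n$ is a \textit{Coxeter polyhedron} if all its dihedral angles are submultiples of $\pi$. The reflections in its facets then generate a discrete group $W(\cP)$ with fundamental domain $\cP$. Compact Coxeter polyhedra are classified for $n=2,3$, by Poincar\'e and Andreev, and in no higher dimension in which they are known to exist.

\medskip
Two operations produce new Coxeter polyhedra from old ones: passing to a reflection subgroup of finite index, and gluing two polyhedra along congruent facets. They yield the infinite families of Makarov \cite{Mak} for $n=4,5$, and of Allcock \cite{All} for $n\leq 6$. Bogachev, Douba and Raimbault \cite{BDR} proved that Makarov's families meet infinitely many commensurability classes, and exponentially many in terms of volume if $n=4$. Noncompact analogues are due to Guo, Ma, Zang and Zheng \cite{GMZZ}. In each of these families, a finite stock of pieces generates everything.

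Felikson and Tumarkin \cite{FT} observed this phenomenon in all the compact families known to them with $n\geq 4$, and singled out the polyhedra which are minimal for both operations. Say that a hyperplane \textit{dissects} $\cP$ if it cuts $\cP$ into two Coxeter polyhedra. A compact Coxeter polyhedron $\cP$ is \textit{essential} if no hyperplane dissects it, and if $W(\cP)$ is not properly contained in a discrete reflection group. It is conjectured in \cite{FT} that there are only finitely many essential polyhedra of dimension $n\geq 4$. This would be a non-arithmetic counterpart to the finiteness of the number of maximal arithmetic reflection groups \cite{ABSW,Nik}.

\medskip
In this paper, we disprove the conjecture. Part of our argument resembles the strategy by which Jacquemet and Tschantz \cite{JT} classified the Coxeter $n$-cubes. They regard a new facet as a new row of a matrix, list the \textit{potential} rows allowed by the classification of finite and affine Coxeter groups, and then discard almost all of them by means of the equations which express that a Gram matrix has small rank. We apply two similar steps to a dissecting hyperplane, and to a mirror of a larger group, in place of a facet.

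The polyhedra to which we apply them consist of three pieces arranged around a $2$-face. As in \cite{Mak,GPS}, the pieces are glued by isometries between facets. However, the gluing hyperplanes hit the boundary obliquely, so that the gluing cannot be undone by a dissection. (For a different use of gluings around a $2$-face, in the spirit of Gromov and Thurston, see \cite{Dou}.) Our result is the following.

\begin{theorem}[Essential hyperbolic Coxeter $4$-polyhedra]\label{thm main}
\leavevmode
\begin{enumerate}
\item There are essential compact Coxeter polyhedra of arbitrarily large diameter in $\HH^4$. In particular, there are infinitely many of them.
\item There is a constant $\alpha>1$ such that, for all large $V$, there are at least $\alpha^V$ pairwise incommensurable essential compact Coxeter polyhedra of volume at most $V$ in $\HH^4$.
\end{enumerate}
\end{theorem}

Consequently, no finite list generates all compact Coxeter $4$-polyhedra under the two operations above. The polyhedra are constructed in Section~\ref{sec poly}, the conditions on additional rows are collected in Section~\ref{sec rows}, and Theorem~\ref{thm main} is proved in Section~\ref{sec ess}.

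\section{A family of hyperbolic Coxeter $4$-polyhedra}\label{sec poly}

We use the hyperboloid model $\HH^4\subset\RR^{4,1}$. From now on, the letter $n$ denotes a vector.

\subsection{Hyperbolic Coxeter polyhedra}
A unit vector $n$ determines a hyperplane $H_n=\{x\,|\,\ip{x}{n}=0\}$ and a reflection $\rho_n$. The \textit{normals} of a polyhedron are the outward unit normal vectors of its facets, and we denote a facet and its normal by the same letter. A \textit{ridge} is a face of codimension $2$. If $\Gamma$ is a discrete reflection group and $\rho_n\in\Gamma$, then $n$ is a \textit{root} and $H_n$ is a \textit{mirror} of $\Gamma$. The mirrors cut $\HH^4$ into congruent Coxeter polyhedra, the \textit{chambers} of $\Gamma$. We need the following standard facts (see \cite{And,Vin}).

\begin{enumerate}
\item[(F1)] Two distinct facets $y,y'$ of a compact Coxeter polyhedron either meet in a ridge, and then $\ip{y}{y'}=-\cos\frac{\pi}{k}$ for an integer $k\geq 2$, or satisfy $\ip{y}{y'}<-1$.
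\item[(F2)] Three roots with positive definite and indecomposable Gram matrix generate a finite group of type $A_3$, $B_3$ or $H_3$. Hence, the squares of their mutual products belong to $\{0,\frac14,\frac12,\frac{3\pm\sqrt5}{8}\}$. If one of these squares is $\frac12$, then the type is $B_3$, and all of them belong to $\{0,\frac14,\frac12\}$.
\item[(F3)] If two convex polyhedra lie on opposite sides of a common facet, and if their angles add up to at most $\pi$ at each ridge in this facet, then their union is convex.
\end{enumerate}

The next lemma is a form of the well-known doubling construction (compare \cite{All}).

\begin{lemma}\label{lem unfold}
Let $S$ be a set of normals of a compact Coxeter polyhedron $\cP$, such that every angle between a facet in $S$ and a facet outside $S$ is $\frac\pi k$ with $k$ even. Let $W_S$ be the group generated by the $\rho_y$, $y\in S$, and let $\mathcal C$ be a chamber of a reflection subgroup $W'$ of finite index in $W_S$. Then the copies $\gamma\cP\subset\mathcal C$, $\gamma\in W_S$, form a compact Coxeter polyhedron. Its normals are those of $\mathcal C$, together with the images under these $\gamma$ of the normals outside $S$.
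\end{lemma}
\begin{proof}
By the parity assumption, sending the generators outside $S$ to $1$ defines a retraction $W(\cP)\to W_S$. Its kernel is generated by reflections. Hence, the preimage of $W'$ is a reflection subgroup of index $[W_S:W']$ in $W(\cP)$. The union in question consists of $[W_S:W']$ copies of $\cP$, and it is bounded by the listed hyperplanes, which are mirrors of this subgroup. Therefore it is a chamber.
\end{proof}

\subsection{A polyhedron with ten facets}\label{subsec Z}
Throughout the paper, we write
\[c=\cos\tfrac\pi8,\quad s=\sin\tfrac\pi8,\quad r=\tfrac1{\sqrt2},\quad \kappa=\sqrt2\,c=1.3065\ldots,\quad\lambda=1+\sqrt2 .\]
One has $2cs=r$, $c/s=\lambda$, $\kappa=1/(2s)$ and $\kappa^2=1+r=\lambda r$.

One of the compact Coxeter $4$-polyhedra in Esselmann's list \cite{Ess} has a linear Coxeter graph with weights $8,3,4,3,8$. Let $x_1,\dots,x_6$ be its normals, in this order. Lemma~\ref{lem unfold} with $S=\{x_2,x_3\}$ and $W'=\langle\rho_{x_2}\rangle$ gives a polyhedron with the seven normals
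\[f=x_2,\quad f'=x_1,\quad g=x_1+2c(x_2+x_3),\quad v=x_4,\quad m=x_4+\sqrt2\,x_3,\quad u=x_6,\quad x_5 .\]
We apply the lemma again, with $S=\{v,x_5,m\}$, which is of type $A_3$, and $W'=\langle\rho_v,\rho_m\rangle$. The $W_S$-orbits of $f',f,g,u$ split into $1,2,2,3$ orbits under $W'$, and each of the latter contributes its unique vector having nonpositive products with $v$ and $m$. We obtain a compact Coxeter polyhedron $\cZ$ whose normals are $f,f',g,u,v,m$ and
\[w=u+2c\,x_5,\quad o=g+2\kappa(v+x_5),\quad h=f+\sqrt2\,(m+x_5),\quad e=u+2c(2x_5+v+m).\]
Its Gram matrix is given in Table~\ref{table Z}. All its angles are $\frac\pi2$, $\frac\pi4$ or $\frac\pi8$.

\begin{table}[ht]
\[\begin{array}{c|cccccccccc}
 & f & f' & u & v & w & m & g & o & h & e\\ \hline
f & 1&-c&0&0&0&-r&0&0&0&-\kappa\\
f'& -c&1&0&0&0&0&-r&-r&-c&0\\
u & 0&0&1&0&-r&0&0&-\lambda&-\kappa&-\lambda\\
v & 0&0&0&1&-c&0&-\kappa&0&-r&0\\
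w & 0&0&-r&-c&1&-c&0&0&0&-r\\
m & -r&0&0&0&-c&1&0&-\kappa&0&0\\
g & 0&-r&0&-\kappa&0&0&1&-\lambda&0&-\lambda\\
o & 0&-r&-\lambda&0&0&-\kappa&-\lambda&1&0&0\\
h & 0&-c&-\kappa&-r&0&0&0&0&1&0\\
e & -\kappa&0&-\lambda&0&-r&0&-\lambda&0&0&1
\end{array}\]
\caption{The Gram matrix of $\cZ$}\label{table Z}
\end{table}

We denote the facets $u$ and $v$ of $\cZ$, regarded as $3$-polyhedra, by $\mathcal U$ and $\mathcal V$. Their faces are named after the adjacent facets of $\cZ$.

\begin{lemma}\label{lem sym}
The polyhedron $\mathcal U$ has an isometry which permutes its faces as $(f\,f')(m\,g)(v\,w)$. The polyhedron $\mathcal V$ has an isometry which permutes its faces as $(f\,f')(m\,o)(u\,w)(h\,e)$.
\end{lemma}
\begin{proof}
The face $y$ of a facet $n$ has normal $(y-\ip{y}{n}n)/\sqrt{1-\ip{y}{n}^2}$. By Table~\ref{table Z}, the nonzero products between distinct such normals are as follows.
\[\begin{array}{c|c|c|c|c|c}
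 & -c & -r & -\kappa & -\lambda & -2c\\ \hline
\mathcal U & ff' & fm,\ f'g & gv,\ mw,\ vw & & \\
\mathcal V & ff' & fm,\ f'o & mo,\ fe,\ f'h & uo,\ wm,\ ue,\ wh & uw,\ uh,\ we
\end{array}\]
Each permutation preserves the corresponding Gram matrix, so it is induced by an isometry.
\end{proof}

Most of our arguments take place in the plane $\Pi=H_f\cap H_{f'}$. We call a vector \textit{vertical} if it is orthogonal to $f$ and $f'$. The hyperplanes with vertical normals correspond to the lines of $\Pi$. Since $c^2$ is not in the list (F2), we have:
\begin{enumerate}
\item[(F4)] If $f,f',n$ are roots of a discrete reflection group and $H_n$ meets $\Pi$, then $H_n$ contains $\Pi$ or $n$ is vertical.
\end{enumerate}

\begin{definition}
Let $y$ be a normal of a polyhedron which has a ridge in $\Pi$, and let $\{\varphi,\varphi'\}=\{f,f'\}$. We call $y$ a \textit{mark of weight $k\in\{4,8\}$ attached to $\varphi$} if $\ip{y}{\varphi}=-\cos\frac\pi k$ and $\ip{y}{\varphi'}=0$.
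\end{definition}

The projection $\bar y$ of a mark $y$ to the span of $f,f'$ has length $\cos(\frac\pi k)/s>1$. Hence $y-\bar y$ is a positive multiple of a point $p(y)\in\Pi$, the \textit{foot} of $y$. For a mark of weight $4$,
\begin{equation}\label{eq foot}
y=\bar y+\sqrt\lambda\,p(y),\qquad |\bar y|=2c .
\end{equation}
If $n$ is vertical, then the sign of $\ip{n}{y}$ tells on which side of $H_n$ the foot lies, and for weight $4$ one has $|\ip{n}{y}|=\sqrt\lambda\,\sinh d(p(y),H_n)$.

\medskip
The ridge $T=\cZ\cap\Pi$ is the triangle bounded by $u,v,w$. Let $G,M,O$ be its vertices on $H_u\cap H_w$, $H_u\cap H_v$, $H_v\cap H_w$. The angles there are $\frac\pi4,\frac\pi2,\frac\pi8$. By Table~\ref{table Z}, the normals $g,m,o$ are marks of weight $4$ with feet $G,M,O$. The normal $h$ is a mark of weight $8$. It is orthogonal to $w,g,o$, and $\bar g=\bar o$, so that its foot is the midpoint of $GO$.

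Let $W_T=\langle\rho_u,\rho_v,\rho_w\rangle$. For a Coxeter polygon $D\subset\Pi$ which is a finite union of triangles $\gamma T$, $\gamma\in W_T$, let $\cZ(D)$ be the union of the corresponding copies $\gamma\cZ$. By Lemma~\ref{lem unfold}, it is a compact Coxeter polyhedron. It has one vertical facet over each side of $D$. The vertical facets meet each other with the angles of $D$, and meet the other facets with the same angles as in $\cZ$. The remaining angles are angles of $\cZ$ or their doubles.

The triangle $T\cup\rho_vT$ is equilateral, with angles $\frac\pi4$ and side length $2\eta$, where $\cosh\eta=\kappa$. Its images under $W_T$ form the regular tessellation $\{3,8\}$ of $\Pi$. We call them \textit{cells}. Each cell has exactly one vertex in the orbit of $O$. If $D$ is a union of cells, then the images of $g,m,o,h$ provide the following marks of $\cZ(D)$.
\begin{itemize}
\item Each vertex of a cell is the foot of a mark of weight $4$ attached to $f'$.
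\item The midpoint of an edge with no end in the orbit of $O$ is the foot of a mark of weight $4$ attached to $f$.
\item The midpoint of any other edge is the foot of a mark of weight $8$ attached to $f'$.
\end{itemize}
The two marks at the ends of a half-edge are always orthogonal.

\subsection{The polyhedra $\cP(N,J)$}\label{subsec P}
Let $N\geq 2$ and $J\subset\{1,\dots,N\}$. We start with the cell $A_0B_0C_0$, where $A_0=\rho_vG$, $B_0=G$ and $C_0=O$, and attach further cells along edges so as to obtain the following triangulated disc $\Delta$ (see Figure~\ref{fig Delta}):
\[\begin{array}{ll}
A_iB_iC_i,\ \ A_iA_{i+1}C_i & (0\leq i\leq N),\\[2pt]
A_iB_iC_{i-1},\ \ B_iC_{i-1}E_i,\ \ B_iE_iF_i & (1\leq i\leq N),\\[2pt]
E_iF_iK_i,\ \ E_iK_iL_i,\ \ K_iL_iL'_i,\ \ F_iK_iR_i,\ \ F_iR_iR'_i\quad & (i\in J).
\end{array}\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.88,every node/.style={font=\scriptsize,inner sep=2pt}]
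\foreach \i in {0,1,2,3}{
 \draw (3*\i,0)--(3*\i,1.5)--(3*\i+1.4,1.1)--cycle;
 \draw (3*\i,0)--(3*\i+3,0)--(3*\i+1.4,1.1);
 \node[above right] at (3*\i,1.5) {$B_{\i}$};
 \node[below] at (3*\i+1.4,0.95) {$C_{\i}$};}
\foreach \i in {0,1,2,3,4}{\node[below] at (3*\i,0) {$A_{\i}$};}
\foreach \i in {1,2,3}{
 \draw (3*\i,1.5)--(3*\i-1.6,1.1)--(3*\i-1.3,2.3)--cycle;
 \draw (3*\i-1.3,2.3)--(3*\i-0.1,2.7)--(3*\i,1.5);
 \node[left] at (3*\i-1.3,2.25) {$E_{\i}$};
 \node[below right] at (3*\i-0.1,2.7) {$F_{\i}$};}
\draw (4.7,2.3)--(5,3.3)--(5.9,2.7)--(5.9,3.8)--(5,3.3)--(4,3.1)--(4.7,2.3);
\draw (4,3.1)--(4.3,4)--(5,3.3);
\draw (5.9,3.8)--(6.8,3.3)--(5.9,2.7);
\node[above] at (5.05,3.45) {$K_2$};
\node[left] at (4,3.1) {$L_2$};
\node[above] at (4.3,4) {$L'_2$};
\node[above] at (5.9,3.8) {$R_2$};
\node[right] at (6.8,3.3) {$R'_2$};
\draw[line width=1.6pt] (0,0)--(0,1.5);
\end{tikzpicture}
\caption{The combinatorics of $\Delta$ for $N=3$ and $J=\{2\}$. Every triangle has angles $\frac\pi4$, so that the boundary is straight wherever four triangles meet.}\label{fig Delta}
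\end{figure}

All vertices lie on the boundary of $\Delta$. Those which belong to four cells will be called \textit{flat}. They are listed in Table~\ref{table fans}. Every other vertex belongs to one or two cells. Hence $\Delta$ is locally convex, and it embeds in $\Pi$ as a convex polygon with angles $\frac\pi4$ and $\frac\pi2$. The points $A_0,\dots,A_{N+1}$ lie on one side of $\Delta$. None of them is in the orbit of $O$, so that all marks along this side have weight $4$.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|}\hline
\multicolumn{2}{|c||}{$1\leq i\leq N$}&\multicolumn{2}{c|}{$i\in J$}\\ \hline\hline
$A_i$ & $A_{i-1},\,C_{i-1},\,B_i,\,C_i,\,A_{i+1}$ & $E_i$ & $C_{i-1},\,B_i,\,F_i,\,K_i,\,L_i$\\ \hline
$B_i$ & $C_i,\,A_i,\,C_{i-1},\,E_i,\,F_i$ & $F_i$ & $B_i,\,E_i,\,K_i,\,R_i,\,R'_i$\\ \hline
$C_{i-1}$ & $B_{i-1},\,A_{i-1},\,A_i,\,B_i,\,E_i$ & $K_i$ & $L'_i,\,L_i,\,E_i,\,F_i,\,R_i$\\ \hline
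\end{tabular}
\caption{The flat vertices of $\Delta$, each with its five neighbours in order}\label{table fans}
\end{table}

\begin{lemma}\label{lem edges}
Every interior edge of $\Delta$ makes an angle $\frac{3\pi}4$ with a boundary edge at some flat vertex.
\end{lemma}
\begin{proof}
Every interior edge has a flat end. The claim holds at this end unless the edge leads to the third neighbour in Table~\ref{table fans}. These edges are $A_iB_i$, $B_iC_{i-1}$, $C_{i-1}A_i$, $E_iF_i$, $F_iK_i$ and $K_iE_i$. Seen from its other end, each of them leads to the second or the fourth neighbour.
\end{proof}

We need two more polygons. The kite $D_3=T\cup\rho_wT$ has angle $\frac\pi4$ at $O$, and right angles at $M$, $G$ and $\rho_wM$. Doubling it along the line through $O$ and $\rho_wM$ gives a right-angled pentagon. Doubling the pentagon along the line through $G$ and $\rho_wM$ gives a right-angled hexagon $D_2$. The two sides of $D_2$ at $M$ are $MO$ and a side with midpoint $G$.

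Let $\cP_1=\cZ(\Delta)$, and let $\cP_2$ and $\cP_3$ be the doubles of $\cZ(D_2)$ and $\cZ(D_3)$ along the facet $h$. All three are compact Coxeter polyhedra by Lemma~\ref{lem unfold}. Since $\ip{h}{u}=-\kappa$ and $\ip{h}{v}=-r$, the doubling does not alter the facets $u$ and $v$. Its only effect on their angles is to turn the angle $\frac\pi4$ at the face $h$ of $v$ into a right angle. We have therefore the following situation.
\begin{itemize}
\item The facet $u$ of $\cP_1$, which lies over $A_0B_0$, is the double of $\mathcal U$ along its face $v$. The angle of $\cP_1$ is $\frac\pi4$ at the face over $B_0$, and $\frac\pi2$ at all its other faces.
\item The facet $u$ of $\cP_2$ is the double of $\mathcal U$ along its face $w$, and the facet $v$ of $\cP_2$ is $\mathcal V$. All angles of $\cP_2$ along these two facets are right.
\item The facet $v$ of $\cP_3$ is $\mathcal V$. The angle of $\cP_3$ is $\frac\pi4$ at its face $w$, and $\frac\pi2$ at all its other faces.
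\end{itemize}
We keep $\cP_1$ in place, and glue $\cP_2$ to it along the facets $u$ by the first isometry of Lemma~\ref{lem sym}, extended to the doubles. This brings the ridge $u\cap v$ of $\cP_2$ to the ridge over $B_0$. Then we glue $\cP_3$ to $\cP_2$ along the facets $v$ by the second isometry of Lemma~\ref{lem sym}. Let $\cP=\cP(N,J)$ be the result.

Let $b=u$ and $a$ be the normals of $\cP_1$ over $A_0B_0$ and over $A_0A_{N+1}$, and let $a'$ be the image of $a$ under the vertical reflection which exchanges $A_0$ and $B_0$. Both $a$ and $a'$ are orthogonal to $b$.

\begin{proposition}\label{prop P}
The set $\cP$ is a compact Coxeter polyhedron, and every normal of $\cP_1$ except $b$ is a normal of $\cP$. Moreover, $\cP$ has a mark $z$ of weight $4$, attached to $f'$, which is orthogonal to the mark at the midpoint of $A_0B_0$ and satisfies
\begin{equation}\label{eq z}
\ip{z}{b}=\kappa,\qquad \ip{z}{a}=\ip{z}{a'}=-\kappa^2 .
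\end{equation}
\end{proposition}
\begin{proof}
In the first gluing, the angles add up to $\frac{3\pi}4$ at the ridge over $B_0$, and to $\pi$ at the other ridges. By (F3), the union is convex, and $\mathcal V$ is still one of its facets. The second gluing matches the ridge over $B_0$ with the face $w$ of the facet $v$ of $\cP_3$. Hence, this time all angles add up to $\pi$. It follows that $\cP$ is convex, that each of its angles is an angle of one of the pieces, and that the facets which were not glued lie in facets of $\cP$.

Before $\cP_2$ is moved, it has the mark $\rho_wm=m+2c\,w$, attached to $f$. Its products with $g,u,v$ are $0,-\kappa,-\kappa^2$, and its foot lies on the perpendicular bisector of the side of $D_2$ through $G$. The gluing sends the normals $f,f',g,u,v$ of $\cP_2$ to $f',f,m,-b,a'$. We take for $z$ the image of $\rho_wm$.
\end{proof}

\section{Potential rows}\label{sec rows}
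We do not claim that $\cP$ itself is essential. We shall cut it as long as this is possible, and the following notion describes what survives.

\begin{definition}
A compact Coxeter polyhedron $\cQ$ is \textit{admissible} (for $N$ and $J$) if $\Delta\subset\cQ\subset\cP$, and if $f$, $f'$, $z$ and all the marks of $\cP_1$ are normals of $\cQ$.
\end{definition}

By Proposition~\ref{prop P}, $\cP$ is admissible. Let $\cQ$ be admissible. Each side of $\Delta$ other than $A_0B_0$ lies on the boundary of the ridge $\cQ\cap\Pi$. By (F4), the vertical hyperplane over such a side supports a facet of $\cQ$.

A hyperplane $H_n$ adds the row $(\ip{n}{y})_y$ to the Gram matrix of $\cQ$. We first restrict the entries of this row by local conditions. The linear relations between the entries are exploited in Section~\ref{sec ess}.

\subsection{Rows of dissecting hyperplanes}
Suppose that $H_n$ dissects $\cQ$. Let $\cQ^-$ and $\cQ^+$ be the halves with normals $n$ and $-n$, respectively. We say that two normals $y,y'$ of $\cQ$ are \textit{separated} if $\ip{n}{y}\ip{n}{y'}<0$. Note that $n$ is not proportional to a normal of $\cQ$.

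\begin{lemma}\label{lem cut}
Let $y,y'$ be normals of $\cQ$.
\begin{enumerate}
\item If $\ip{n}{y}\leq0$, then $y$ is a normal of $\cQ^-$. If $\ip{n}{y}<0$, then the facet $y$ lies in $\cQ^-$.
\item If $y,y'$ are separated and their facets meet, then $n=\beta y+\beta'y'$ for some $\beta,\beta'\in\RR$. If in addition $\ip{y}{y'}=0$, then $|\beta/\beta'|\in\{1,\sqrt3,1/\sqrt3\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By (F1), a normal $y$ of $\cQ$ which is a normal of $\cQ^+$ satisfies $\ip{n}{y}\geq0$. This settles the case $\ip{n}{y}<0$. If $\ip{n}{y}=0$, then one of the halves has a right-angled ridge in $H_y\cap H_n$. As $\cQ$ has no obtuse angle, the facet $y$ continues into the other half.

2. By Part 1, the common ridge lies in both halves, hence in $H_n$. Thus $n$ is in the span of $y,y'$. If these are orthogonal, then $\beta=\ip{n}{y}$, $\beta'=\ip{n}{y'}$ and $\beta^2+\beta'^2=1$. By (F1), $|\beta|=\cos\frac\pi k$ and $|\beta'|=\cos\frac\pi l$ with $\frac1k+\frac1l=\frac12$. So $k=l=4$ or $\{k,l\}=\{3,6\}$.
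\end{proof}

\subsection{Rows of mirrors}
Let $\Gamma$ be a discrete reflection group containing $W(\cQ)$.

\begin{lemma}\label{lem gap}
If $n$ is a vertical root of $\Gamma$ and $y$ is a mark of $\cQ$ of weight $4$, then
\[|\ip{n}{y}|\in\{0,\tfrac12\}\cup[r,\infty).\]
In particular, $(a+b)/\sqrt2$ is not a root of $\Gamma$.
\end{lemma}
\begin{proof}
Let $y$ be attached to $\varphi$, and put $t=|\ip{n}{y}|$. The Gram matrix of $\varphi,y,n$ has determinant $\frac12-t^2$. If $0<t<r$, then (F2) gives $t=\frac12$. For the last claim, (\ref{eq z}) yields $\ip{z}{a+b}/\sqrt2=(\kappa-\kappa^2)/\sqrt2=-0.283\ldots$
\end{proof}

\begin{remark}
The hyperplane with normal $(a+b)/\sqrt2$ lies over a line of the tessellation $\{3,8\}$ through $A_0$. It is a mirror of Esselmann's group, which contains $W(\cP_1)$. The purpose of the pieces $\cP_2$ and $\cP_3$ is to rule out this mirror.
\end{remark}

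\section{From potential rows to essential polyhedra}\label{sec ess}

\subsection{Dissections}

\begin{proposition}\label{prop cut}
If a hyperplane $H_n$ dissects an admissible polyhedron $\cQ$, then one of the two halves is admissible.
\end{proposition}
\begin{proof}
In this proof, a mark is either $z$ or a mark of $\cP_1$.

\medskip\noindent
\textit{Case 1: $n$ is not vertical.} Let $y$ be a mark attached to $\varphi$, let $\{\varphi,\varphi'\}=\{f,f'\}$, and put $\mu=-\ip{y}{\varphi}$. The vectors $y,\varphi,\varphi'$ are independent and their facets meet pairwise. We claim that no two of them are separated.

Suppose that two of them are. By Lemma~\ref{lem cut}, $n$ lies in their span. The third one is orthogonal to $n$, since otherwise $n$ would lie in the span of a second pair, and would be proportional to a normal of $\cQ$. If the third one were $y$, then $n$ would be proportional to $\varphi'$. If it were $\varphi'$, then $n$ would be proportional to $y$. Hence it is $\varphi$, and $n$ is proportional to $c\,y-\mu\,\varphi'$.

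If $y$ has weight $4$, then $c/\mu=\kappa$, which contradicts Lemma~\ref{lem cut}. If $y$ has weight $8$, then $y=\gamma h$ for a copy $\gamma\cZ\subset\cP_1$, and $n=\pm(y-f)/\sqrt2$. Thus $\ip{n}{\gamma m}=\pm\frac12$ and $\ip{n}{f}=\mp r$. So the mark $\gamma m$, of weight $4$, is separated from $f$, which has just been excluded. This proves the claim.

We may now choose the sign of $n$ so that $\ip{n}{f}$ or $\ip{n}{f'}$ is negative. By the claim, $n$ has nonpositive products with $f$, $f'$ and all the marks. By Lemma~\ref{lem cut}, these vectors are normals of $\cQ^-$, and $\cQ^-$ contains one of the facets $f,f'$, hence $\Delta$. So $\cQ^-$ is admissible.

\medskip\noindent
\textit{Case 2: $n$ is vertical.} Let $\ell=H_n\cap\Pi$. Suppose that two orthogonal marks $y,y'$ are separated. Then $n=\beta y+\beta'y'$ with $\beta\bar y+\beta'\bar y'=0$. This is impossible if they are attached to different facets, since $\bar y$ and $\bar y'$ are then independent. It is also impossible if they are attached to the same facet and have different weights, since then $|\beta/\beta'|=\kappa^{\pm1}$. We conclude that
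\begin{enumerate}
\item[(i)] $\ell$ crosses edges of cells of $\Delta$ only at their ends or midpoints;
\item[(ii)] $z$ is not separated from the mark at the midpoint of $A_0B_0$.
\end{enumerate}

Assume first that $\ell$ meets the interior of $\Delta$. Since both halves are Coxeter polyhedra,
\begin{enumerate}
\item[(iii)] at each end of the chord $\ell\cap\Delta$, the angles between the chord and the adjacent parts of $\partial\Delta\setminus A_0B_0$ are submultiples of $\pi$.
\end{enumerate}
By (i), the chord contains an interior edge, a segment joining two midpoints in a cell, or an altitude of a cell.

An interior edge is excluded by (iii) and Lemma~\ref{lem edges}.

A segment joining two midpoints meets both edges obliquely. By (i), its continuation in the next cell is again such a segment. Hence both ends of the chord are midpoints of boundary edges, and these edges are met obliquely. At most one of them is $A_0B_0$, so that (iii) fails.

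An altitude starts at a vertex, where its angles with the boundary edges are odd multiples of $\frac\pi8$. By (iii), either this vertex belongs to a single cell, or it is $A_0$ and the cell is $A_0A_1C_0$. The chord then crosses two cells, and its two ends form one of the pairs
\[(A_0,B_1),\quad(B_0,A_1),\quad(A_{N+1},B_N),\quad(F_i,C_{i-1})\text{ with }i\notin J,\quad(L'_i,E_i),\quad(R'_i,K_i).\]
In each pair the second vertex is flat, and (iii) fails there.

Hence $\ell$ misses the interior of $\Delta$. We choose the sign of $n$ so that $\Delta\subset\cQ^-$. By Lemma~\ref{lem cut}, the vectors $f$, $f'$ and the marks of $\cP_1$ are normals of $\cQ^-$, and it remains to show that $\ip{n}{z}\leq0$. Otherwise, (ii) shows that $\ell$ passes through the midpoint of $A_0B_0$, so that $n=b$. Then $\cQ^-$ has a ridge over $B_0$ with angle $\frac\pi4$. Let $\theta\leq\frac\pi2$ be the angle of $\cQ^+$ at this ridge. Both $\theta$ and $\theta+\frac\pi4$ are submultiples of $\pi$, whence $\theta\in\{\frac\pi4,\frac\pi{12}\}$. The facet of $\cQ$ through this ridge on the side of $\cQ^+$ has normal $b\cos\theta+a'\sin\theta$. By (\ref{eq z}), its product with $z$ is
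\[\kappa\cos\theta-\kappa^2\sin\theta\in\{-0.283\ldots,\ 0.820\ldots\}.\]
Both values contradict (F1).
\end{proof}

\subsection{Maximality}
Let $\cQ$ be admissible, and let $\Gamma\supset W(\cQ)$ be a discrete reflection group. Let $I$ be the segment $A_1A_N$. It has length $2(N-1)\eta$, and its midpoint $x$ is the foot of a mark of weight $4$.

\begin{lemma}\label{lem I}
The only vertical mirror of $\Gamma$ which meets $I$ is $H_a$.
\end{lemma}
\begin{proof}
We identify vertical mirrors with lines of $\Pi$. Let $H_n\neq H_a$ be a vertical mirror which meets $I$ at a point $p$.

\medskip\noindent
\textit{Step 1: $p$ is the foot of a mark.} Suppose that $p$ is interior to a half-edge. Let $y,y'$ be the marks at its ends, let $d\leq d'$ be the distances from $p$ to their feet, and let $\theta$ be the angle between $H_n$ and $I$. Put $t=|\ip{n}{y}|=\sqrt\lambda\sinh d\,\sin\theta$, and define $t'$ likewise. Since $d+d'=\eta$, the identity $\sinh^2d+\sinh^2d'+2\cosh\eta\,\sinh d\,\sinh d'=\sinh^2\eta$ gives the rank condition
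\begin{equation}\label{eq rank}
t^2+t'^2+2\kappa\,tt'=\kappa^2\sin^2\theta .
\end{equation}
Here $0<t\leq t'$. If $t\geq r$, then the left-hand side is at least $1+\kappa>\kappa^2$. So $t=\frac12$ by Lemma~\ref{lem gap}, and (\ref{eq rank}) yields $t'<\frac34$. Then $t^2+t'^2<1$, and (F2) applied to $y,n,y'$ gives $t'\in\{\frac12,r\}$. By (\ref{eq rank}), $\ip{n}{a}^2=\cos^2\theta$ equals $0.324\ldots$ or $0.019\ldots$ In both cases, the Gram matrix of $a,n,y$ is indecomposable and positive definite, with determinant $\frac34-\cos^2\theta$. Neither value appears in (F2), a contradiction.

\medskip\noindent
\textit{Step 2: the perpendicular to $I$ at $p$ is a mirror.} The vertical mirrors through $p$ are the $q\geq2$ lines of a dihedral group. We have to show that $q$ is even. Suppose that it is odd. The two marks whose feet lie on $H_a$ at distance $\eta$ from $p$ have weight $4$ and are attached to the same $\varphi\in\{f,f'\}$. Call one of them $y$, and rotate the other one about $p$ through the angle $\frac{q-1}{2}\cdot\frac{2\pi}q$. We obtain a root $y'$ with $\bar y'=\bar y$, whose foot is seen from $p$ at an angle $\frac\pi q$ from that of $y$. By (\ref{eq foot}),
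\[\tau:=\ip{y}{y'}=1-2\lambda\sinh^2\eta\,\sin^2\tfrac{\pi}{2q}=1-2\kappa^2\sin^2\tfrac\pi{2q}.\]
Thus $\tau=0.146\ldots$ for $q=3$, $\tau=0.67\ldots$ for $q=5$, and $0.83<\tau<1$ for $q\geq7$. But the Gram matrix of $\varphi,y,y'$ has determinant $\tau(1-\tau)>0$, so that (F2) requires $\tau\in\{\frac12,r\}$.

\medskip\noindent
\textit{Step 3: propagation to $A_0$.} Call a vertex of $\Delta$ \textit{saturated} if the four lines of the tessellation $\{3,8\}$ through it are mirrors. This holds as soon as two of them forming an angle $\frac\pi4$ are mirrors. Recall that all boundary edges except $A_0B_0$ lie on mirrors.

Suppose that the line $A_iB_i$ is a mirror, where $1\leq i\leq N$. Together with the boundary edge $B_iC_i$, it saturates $B_i$. Then $B_iC_{i-1}$ and $C_{i-1}E_i$ saturate $C_{i-1}$, and $C_{i-1}A_{i-1}$ and $A_{i-1}A_i$ saturate $A_{i-1}$. In particular, $A_{i-1}B_{i-1}$ is a mirror. By induction, $A_0$ is saturated, so that $(a+b)/\sqrt2$ is a root. This contradicts Lemma~\ref{lem gap}.

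By Step 2, this excludes $p=A_i$. If $p$ is the midpoint of $A_iA_{i+1}$, then the perpendicular at $p$ meets $B_iC_i$ at $C_i$ with angle $\frac{3\pi}8$. These two mirrors generate a dihedral group having $C_iA_i$ as a mirror. Hence $A_i$ is saturated, and we reach the same contradiction.
\end{proof}

\begin{lemma}\label{lem ball}
Some chamber $\cQ_0\subset\cQ$ of $\Gamma$ contains $I$, has $f,f',a$ among its normals, and has all its other facets at distance more than $0.3$ from $x$.
\end{lemma}
\begin{proof}
By (F4) and Lemma~\ref{lem I}, the mirrors which meet $I$ are $H_a$ and those containing $\Pi$. The latter form angles $\frac\pi k$, where $k$ is a multiple of $8$.

Let $y$ be the mark with foot $x$, and consider the ray issuing from $x$ in the direction $\bar y$. It starts inside $\cQ$, and by (\ref{eq foot}) it crosses $H_y$ at distance $\operatorname{arcosh}(2c)$ from $x$. Let $\cQ_0\subset\cQ$ be a chamber containing an initial segment of this ray. Then $\cQ_0\supset I$. Its facets through $x$ are $a$ and two facets $f_1,f_2$ whose hyperplanes contain $\Pi$.

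Let $n$ be another normal of $\cQ_0$. If $n$ is vertical, then $|\ip{n}{y}|\geq\frac12$ by Lemma~\ref{lem gap}. Hence $\sinh d(x,H_n)\geq1/(2\sqrt\lambda)$, and $d(x,H_n)>0.3$. If $n$ is not vertical, then by (F1) the numbers $\beta_j=-\ip{n}{f_j}$ are nonnegative, and one of them is at least $\frac12$. The projection $\bar n$ of $n$ to the span of $f,f'$ satisfies
\[|\bar n|^2=\frac{\beta_1^2+\beta_2^2+2\beta_1\beta_2\cos\frac\pi k}{\sin^2\frac\pi k},\quad\text{so that}\quad\cosh d(\Pi,H_n)=|\bar n|\geq\frac1{2\sin\frac\pi k}\geq\kappa .\]
Again $d(x,H_n)>0.3$.

The ray cannot leave $\cQ_0$ through a vertical facet or through a facet containing $x$. As it leaves $\cQ_0$ no later than it crosses $H_y$, we get $2c\geq1/(2\sin\frac\pi k)$, that is, $k\leq11$. Hence $k=8$ and $\{f_1,f_2\}=\{f,f'\}$.
\end{proof}

\begin{lemma}\label{lem thin}
There is an $N_0$ such that, for all $N\geq N_0$ and all $J$, every geodesic segment in $\cP(N,J)$ which is at least as long as $I$ passes at distance less than $0.3$ from $x$.
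\end{lemma}
\begin{proof}
The cells of $\Delta$ lie at bounded distance from $I$, and $\cP_2,\cP_3$ do not depend on $N$ and $J$. So $\cP$ lies in the $\delta$-neighbourhood of $I$ for an absolute constant $\delta$. By the triangle inequality, the ends of the segment lie within $3\delta$ of $A_1$ and $A_N$, respectively. Use the ball model centred at $x$, with $I$ on a fixed diameter. As $N\to\infty$, the ends of the segment tend uniformly to the two ends of this diameter. Hence the distance from $x$ to the segment tends to $0$.
\end{proof}

\begin{proposition}\label{prop max}
If $N\geq N_0$ and $\cQ$ is admissible, then $W(\cQ)$ is a maximal reflection group. Moreover, the edge of $\cQ$ containing $I$ is the only one which is at least as long as $I$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the open ball of radius $0.3$ about $x$. By Lemma~\ref{lem ball}, $\cQ\cap\Omega\subset\cQ_0$. Every chamber of $\Gamma$ in $\cQ$ contains a congruent copy of $I$. By Lemma~\ref{lem thin} it meets $\Omega$, so that it shares interior points with $\cQ_0$. Therefore $\cQ=\cQ_0$ and $\Gamma=W(\cQ)$. The second claim follows from Lemma~\ref{lem thin}, since only one edge of $\cQ_0$ meets $\Omega$.
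\end{proof}

\subsection{Proof of Theorem~\ref{thm main}}
Let $N\geq N_0$ and $J\subset\{1,\dots,N\}$. We start with $\cP(N,J)$. As long as the current polyhedron can be dissected, we replace it by an admissible half, which exists by Proposition~\ref{prop cut}. The volumes of compact Coxeter $4$-polyhedra have a positive lower bound \cite{KM}, so the procedure stops. The resulting polyhedron $\cQ(N,J)$ admits no dissection, and its group is maximal by Proposition~\ref{prop max}. Hence it is essential. Its diameter is at least $2(N-1)\eta$, and Part 1 follows.

\medskip
We now fix $N$ and let $J$ vary. An index $i$ belongs to $J$ if and only if the midpoint of $E_iF_i$ is an interior point of the ridge $\cQ(N,J)\cap\Pi$. Hence $J$ can be read off from $\cQ(N,J)$ once this ridge, the edge containing $I$, and its end $A_{N+1}$ have been specified. The edge is determined by Proposition~\ref{prop max}. It has two ends and lies in three ridges. So at most six sets $J$ give the same isometry class, and we obtain at least $2^N/6$ essential polyhedra. Since $\Delta$ has at most $10N+2$ cells, their volumes are at most
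\[(20N+4)\operatorname{vol}\cZ+\operatorname{vol}\cP_2+\operatorname{vol}\cP_3=(20N+24)\operatorname{vol}\cZ .\]

There are only finitely many conjugacy classes of maximal arithmetic reflection groups \cite{ABSW,Nik}. Thus all these polyhedra are non-arithmetic, with a number of exceptions bounded independently of $N$. By Margulis' theorem \cite[Chapter IX]{Mar}, the commensurator of a non-arithmetic lattice is discrete. The reflections in the commensurator generate a reflection group which contains every reflection group commensurable with the lattice. Hence two non-arithmetic essential polyhedra are commensurable only if they are isometric. This gives Part 2, and completes the proof. \hfill$\blacksquare$

\begin{remark}
The construction depends on the symmetries in Lemma~\ref{lem sym}, which are particular to $\cZ$. We do not know whether there are infinitely many essential polyhedra in some dimension greater than $4$.
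\end{remark}

\end{document}
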